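\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\textsc{e}}
\newcommand{\F}{\textsc{f}}
\newcommand{\D}{\mathcal D}
\newcommand{\av}{\mathbb E}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}

\begin{document}
\title{Zonal spherical functions and Hurwitz numbers\\ of Klein surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $d$-fold branched coverings of a compact Klein surface with boundary, that is, real coverings of a real algebraic curve with real points. For every hyperbolic signature we show that the Hurwitz number is asymptotic to an explicit product as $d\to\infty$, provided the points of small local degree and the real points of the cover are suitably sparse. The proof rests on a sharp bound for the zonal spherical functions of the symmetric group and for their analogues attached to involutions with fixed points. As applications we count asymptotically the non-orientable maps of any hyperbolic type, and we prove the analogue of Higman's conjecture for groups with reflections: every cocompact discrete group of isometries of the hyperbolic plane that contains a reflection maps onto all but finitely many alternating groups.
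\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification:} 05A16, 05E10, 14N10, 20C30, 20H10, 30F50

\section{Introduction}

The coverings of a closed surface are counted by the characters of the symmetric group. For an orientable base this goes back to Frobenius, and Mednykh and Pozdnyakova \cite{MP} treated non-orientable bases. If the base has Euler characteristic $\E$ and the ramification profiles are $\Delta^{(1)},\dots,\Delta^{(\F)}\vdash d$, the Hurwitz number is
\begin{equation}\label{Mednykh}
\sum_{\lambda\vdash d}\Big(\frac{\dim\lambda}{d!}\Big)^{\E}\prod_{i=1}^{\F}\varphi_\lambda(\Delta^{(i)}),\qquad
\varphi_\lambda(\Delta)=|C_\Delta|\,\frac{\chi_\lambda(\Delta)}{\dim\lambda},
\end{equation}
where $C_\Delta$ is the conjugacy class of type $\Delta$. Natanzon and Orlov \cite{NO} showed that for the projective plane weighted sums of these numbers are generated by tau functions of the BKP hierarchy.

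The size of (\ref{Mednykh}) for large $d$ is governed by bounds on characters. Fomin and Lulov \cite{FL} found the sharp bound for permutations with cycles of equal length, and Larsen and Shalev \cite{LaS} extended it. Liebeck and Shalev \cite{LiS} and M\"uller and Schlage-Puchta \cite{MS} used bounds of this kind to show that in the hyperbolic range the one-dimensional characters dominate (\ref{Mednykh}). This gave the subgroup growth of Fuchsian groups. It also gave a new proof of Higman's conjecture, first proved by Everitt \cite{Ev}, that a Fuchsian group maps onto almost all alternating groups.

These results concern closed bases. A real algebraic curve with real points corresponds to a Klein surface \emph{with boundary}, and its group contains reflections. The Hurwitz numbers of such surfaces were introduced by Alexeevski and Natanzon \cite{AN}. They include the numbers of maps on non-orientable surfaces with given vertex and face degrees \cite{GJ}, and so the case $b=1$ of the $b$-Hurwitz numbers \cite{CD}. At a branch point on the boundary the character is replaced by a zonal spherical function, or by an operator when the cover has a boundary too. The proofs in \cite{FL,LaS} use the Murnaghan--Nakayama rule, which has no comparable form here. To our knowledge no asymptotic formula was known for these numbers, even for triangulations with all vertices of degree $7$. Alternating quotients of reflection groups have been constructed for particular families \cite{Con,Bur}, and subgroup growth has been studied in the right-angled case \cite{BPR}.

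This paper treats all Klein surfaces with boundary. The ramification over a boundary point is a pair of involutions, called a diagram. To each branch point we attach an integer $m$, its \textit{order}, such that local degrees smaller than $m$ are rare over that point. The exact condition, \textit{sparseness}, is given in Section \ref{defs}. Put
\begin{equation}\label{kappa}
\varkappa=-\E+\sum_{\text{interior points}}\Big(1-\frac1m\Big)+\frac12\sum_{\text{boundary points}}\Big(1-\frac1m\Big).
\end{equation}
The hyperbolic case is $\varkappa>0$. Our main result, Theorem \ref{main}, says that in this case the Hurwitz number of sparse data equals
\begin{equation}\label{intro}
(d!)^{-\E}\prod_{\text{interior points}}|C_\Delta|\prod_{\text{boundary points}}\frac{\sqrt{z_fz_{f'}}}{z_D}\;\cdot\;\big(1+O(d^{-\varkappa+\varepsilon})\big).
\end{equation}
Here $z_D$ is the number of automorphisms of the diagram $D$, and $z_f,z_{f'}$ are the orders of the centralizers of its two involutions. The formula can fail for $\varkappa=0$.

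Formula (\ref{intro}) comes from a bound with the best possible exponent (Theorem \ref{sharp}). In the irreducible representation $V_\lambda$, the cosine of the angle between the subspaces fixed by the two centralizers is at most
\[
(\dim\lambda)^{-\frac12(1-\frac1m)+\varepsilon}.
\]
For involutions without fixed points this cosine is the modulus of the zonal spherical function.

Theorem \ref{monodromy} shows that, for sparse data of orbifold type, almost every covering has monodromy group $A_d$ or $S_d$. It follows that every cocompact discrete group of isometries of the hyperbolic plane with reflections maps onto $A_d$ for all large $d$ (Corollary \ref{Higman}). It also follows that the number of triangulations of the closed non-orientable surface of Euler characteristic $-t$ with all vertices of degree $7$ is asymptotic to
\begin{equation}\label{seven}
\frac{1}{2\sqrt{\pi t}}\Big(\frac{84\,t}{e}\Big)^{t}.
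\end{equation}
We do not find the asymptotics for data with very many real points. For this reason the number of \emph{all} subgroups of index $d$ is determined only up to a factor $e^{O(d)}$.

The paper is organized as follows. Section \ref{Hurwitz} contains the definitions and the character formula. In Section \ref{zonal} we transfer the Larsen--Shalev bound to zonal spherical functions. Section \ref{diagrams} treats general diagrams. Formula (\ref{intro}) is proved in Section \ref{large}, and Section \ref{mono} deals with monodromy groups.

Throughout, $C$ denotes constants that depend only on the base, the orders, the sparseness constant $K$ and $\varepsilon$. We write $A=C^{\pm k}B$ for $C^{-k}B\le A\le C^kB$, and $(x)_i=x(x-1)\cdots(x-i+1)$. All representations are real.

\section{Hurwitz numbers\label{Hurwitz}}

\subsection{Definitions and examples\label{defs}}

A \textit{diagram} $D$ of degree $d$ is the isomorphism class of a $d$-element set with an ordered pair $(\sigma,\sigma')$ of permutations such that $\sigma^2=\sigma'^2=1$. We call such permutations involutions. The orbits of $\langle\sigma,\sigma'\rangle$ are of two kinds.
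\begin{itemize}
\item A \textit{cycle} has $2j$ points, and neither involution fixes any of them.
\item A \textit{path} has $j$ points and two ends, each fixed by $\sigma$ or by $\sigma'$. For $j=1$ the single point serves as both ends.
\end{itemize}
There are at most three types of orbit of each size. Let $n_O$ be the number of orbits of type $O$, and let $f,f'$ be the numbers of fixed points of $\sigma,\sigma'$. For a path we write $f_1,f_2\in\{f,f'\}$ for the numbers belonging to the involutions that fix its two ends. Put
\[
z_D=\prod_O|{\rm Aut}\,O|^{n_O}\,n_O!,\qquad z_f=f!\;2^{(d-f)/2}\,\big(\tfrac{d-f}2\big)!,\qquad h(D)=\frac{\sqrt{z_fz_{f'}}}{z_D}.
\]
Note that $|{\rm Aut}\,O|\le|O|$.

Let $\Omega$ be a compact connected surface with Euler characteristic $\E$ and $\textsc{b}$ boundary circles. Mark finitely many points in the interior and on the boundary. The \textit{data} $\D$ of degree $d$ consist of a profile $\Delta^{(i)}\vdash d$ at each interior point, a diagram at each boundary point, and a number $f$ on each boundary arc or unmarked circle. The diagram at a point must have the numbers $f,f'$ of the two adjacent arcs.

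Consider the equation in $S_d$
\begin{equation}\label{eq}
W\,X_1\cdots X_{\F}\,Y_1\cdots Y_{\textsc{b}}=1,\qquad X_i\in C_{\Delta^{(i)}}.
\end{equation}
Here $W$ is a word in $2-\E-\textsc{b}$ unknowns. It is a product of commutators if $\Omega$ is orientable and a product of squares otherwise. For a circle with diagrams $D_1,\dots,D_q$, $q\ge0$, the unknown $Y$ comes together with involutions $\sigma_0,\dots,\sigma_q$. They have the prescribed numbers of fixed points and satisfy
\begin{equation}\label{chain}
(\sigma_{i-1},\sigma_i)\ \text{has diagram}\ D_i,\qquad \sigma_q=Y\sigma_0Y^{-1}.
\end{equation}
The \textit{Hurwitz number} $H(\D)$ is the number of solutions of (\ref{eq}), (\ref{chain}) divided by $d!$. It counts the coverings $\Sigma\to\Omega$ by possibly disconnected Klein surfaces, each with weight $1/|{\rm Aut}|$ \cite{AN}. In terms of real curves, $f$ is the number of real preimages of a point of the arc. A path with $j$ points is a real point of local degree $j$, and a cycle with $2j$ points is a conjugate pair of points of local degree $j$.

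\vspace{1ex}
{\bf Example}. For the disc without branch points we have $Y=1$ and $H=1/z_f$. Summing over $f$ and $d$ with weight $x^d$ gives $\exp(x+x^2/2)$. The two terms in the exponent are the disc itself and the sphere folded onto it.
\vspace{1ex}

Fix $K\ge1$ and an integer $m\ge1$. A profile of $d$ is \textit{$m$-sparse} if for each $j<m$ it has at most $Kd^{j/m}$ parts equal to $j$. A diagram of degree $d$ is \textit{$m$-sparse} if
\begin{enumerate}
\item[(S1)] for each $j<m$ it has at most $Kd^{j/m}$ cycles with $2j$ points;
\item[(S2)] its paths contain at most $Kd^{(1+1/m)/2}$ points in all;
\item[(S3)] for each $j<m$, each type of path with $j$ points occurs at most $K\sqrt{f_1f_2}\;d^{(j/m-1)/2}$ times.
\end{enumerate}
For $m=1$ these conditions are void. Data are \textit{sparse} if every profile and diagram is $m$-sparse for the order $m$ of its point. Nothing is required on unmarked circles.

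\subsection{The character formula}

Let $P_\sigma$ be the orthogonal projector of $V_\lambda$ onto the vectors fixed by the centralizer of $\sigma$. For a boundary circle choose any solution of (\ref{chain}). For a diagram $D$ choose any pair $(\sigma,\sigma')$ representing it. Put
\[
t_\lambda=\tr_{V_\lambda}\big(P_{\sigma_0}P_{\sigma_1}\cdots P_{\sigma_q}Y\big),\qquad \|D\|_\lambda=\|P_\sigma P_{\sigma'}\|_{V_\lambda}.
\]
Clearly
\begin{equation}\label{t}
|t_\lambda|\le {\rm rank}\,P_{\sigma_0}\cdot\prod_{i=1}^q\|D_i\|_\lambda .
\end{equation}
The next statement is the form we need of the field theory description in \cite{AN}. For $\textsc{b}=0$ it is (\ref{Mednykh}).

\begin{Proposition}\label{formula}
We have $H(\D)=H_0(\D)Z(\D)$, where
\[
H_0=(d!)^{-\E}\prod_i|C_{\Delta^{(i)}}|\prod_{\rm diagrams}h(D),\qquad
Z=\sum_{\lambda\vdash d}(\dim\lambda)^{\E}\prod_i\frac{\chi_\lambda(\Delta^{(i)})}{\dim\lambda}\prod_{\rm circles}t_\lambda .
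\]
\end{Proposition}

\begin{proof}
Given $\sigma_{i-1}$ with $f$ fixed points, there are $z_f/z_{D_i}$ choices of $\sigma_i$, and they form one orbit of the centralizer of $\sigma_{i-1}$. So (\ref{chain}) has $d!\prod h(D_i)$ solutions. Fix one of them and choose independent uniform elements $g_i$ in the centralizers of the $\sigma_i$. Conjugate each $\sigma_i$ by $g_0\cdots g_{i-1}$, and replace $Y$ by $g_0\cdots g_qY$. The result is uniform among the solutions with the given $\sigma_0$. Hence the mean of $\chi_\lambda(Y)$ over all solutions is $t_\lambda$.

Now choose the factors of (\ref{eq}) independently. Their laws are invariant under conjugation, so their means act on $V_\lambda$ as scalars. These are $(\dim\lambda)^{\E+\textsc{b}-2}$ for $W$, $\chi_\lambda(\Delta^{(i)})/\dim\lambda$ for $X_i$, and $t_\lambda/\dim\lambda$ for $Y$. Since $d!\,\delta_1=\sum_\lambda\dim\lambda\cdot\chi_\lambda$, equation (\ref{eq}) holds with probability $Z/d!$.
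\end{proof}

We write $\lambda=(d-k,\mu)$ with $\mu\vdash k$, and $\lambda'$ for the conjugate partition. We use the following standard facts; the lower bounds are in \cite[Section 2]{MS}. For $k\le d/2$,
\begin{equation}\label{dim}
\binom{d-k}{k}\dim\mu\le\dim\lambda\le\binom dk\dim\mu .
\end{equation}
For large $d$, $\dim\lambda\ge2^{d/8}$ if $\lambda_1,\lambda_1'\le3d/4$. Therefore
\begin{equation}\label{dim2}
\dim\lambda\ge\max(d-1,\,2^{k/8})\qquad\text{if }k\ge1\text{ and }\lambda_1'\le\max(\lambda_1,\,d/2+1).
\end{equation}
The rank of $P_\sigma$ is the number of partitions $\nu$ with even rows such that $\lambda/\nu$ is a horizontal strip of size $f$ \cite[I.5, VII.2]{Mac}. It is at most $e^{C\sqrt k}$, and it vanishes unless $\lambda_1'\le d/2+1$. In particular it vanishes for the sign representation if $d\ge3$. There are at most $e^{C\sqrt k}$ partitions of $k$. So (\ref{dim2}) gives, for fixed $a,\varepsilon>0$ and large $d$,
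\begin{equation}\label{zeta}
{\rm rank}\,P_\sigma\le(\dim\lambda)^\varepsilon,\qquad \sum_{\dim\lambda>1}(\dim\lambda)^{-a}=O(d^{-a+\varepsilon}).
\end{equation}

\begin{Lemma}\label{basic}
{\rm(a)} Let $D$ be the disjoint union of diagrams $D_j$ of degrees $d_j$. Then there are $\lambda^j\vdash d_j$ with
\[
\|D\|_\lambda\le\prod_j\|D_j\|_{\lambda^j},\qquad \dim\lambda\le\frac{d!}{\prod d_j!}\prod_j\dim\lambda^j .
\]
The same holds for a union of profiles, with $|\chi_\lambda(\Delta)|/\dim\lambda$ in place of $\|D\|_\lambda$.

{\rm(b)} $\dim\lambda\cdot\|D\|_\lambda^2\le d!\,z_D/(z_fz_{f'})$.

{\rm(c)} Let $\psi,\psi'$ be functions on the involutions of $S_d$ which are $\lambda$-isotypic under conjugation. With $\ell^2$ norms,
\[
\Big|\sum_{(\sigma,\sigma')\text{ with diagram }D}\psi(\sigma)\psi'(\sigma')\Big|\le h(D)\,\|D\|_\lambda\,\|\psi\|\,\|\psi'\| .
\]
\end{Lemma}

\begin{proof}
(a) Replace each centralizer by its intersection with the Young subgroup $\prod S_{d_j}$. This can only increase the norm. On an irreducible summand $\bigotimes V_{\lambda^j}$ of $V_\lambda$ the new operator is a tensor product; take the summand where its norm is largest. The bound on $\dim\lambda$ follows from Frobenius reciprocity. The normalized character is a convex combination of those of the summands, which gives the second claim.

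(b) The two centralizers meet in ${\rm Aut}\,D$. So the right side is the trace of $P_\sigma P_{\sigma'}P_\sigma$ in the regular representation.

(c) Fix one pair and put $\Psi(g)=\psi(g\sigma g^{-1})$, $\Psi'(g)=\psi'(g\sigma'g^{-1})$. These are $\lambda$-isotypic vectors of the right regular representation, fixed by the two centralizers. Their squared norms are at most $z_f\|\psi\|^2$ and $z_{f'}\|\psi'\|^2$. Their scalar product is $z_D$ times the sum.
\end{proof}

\section{Zonal spherical functions\label{zonal}}

From now on $\rho=\frac12(1-\frac1m)$. We use the theorem of Larsen and Shalev \cite[Theorems 1.1, 1.2]{LaS} in the following form. For all $m$ and $\varepsilon>0$ there is $C$ such that for every $n$ and $\nu\vdash n$
\begin{equation}\label{LS}
|\chi_\nu(g)|\le C(\dim\nu)^{1/m+\varepsilon}\qquad\text{if }g\in S_n\text{ has no cycle shorter than }m.
\end{equation}

Let $d=2n$, and let $D$ consist of cycles with $2\Delta_1,2\Delta_2,\dots$ points, where $\Delta\vdash n$. Then $P_\sigma$ has rank one if $\lambda$ has even rows, and is zero otherwise. In the first case $\|D\|_\lambda$ is the modulus of the zonal spherical function at $\Delta$ \cite[VII.2]{Mac}. We bound it by restricting it to $S_n$, where it becomes an average of normalized characters.

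\begin{Proposition}\label{transfer}
If $D$ consists of cycles with at least $2m$ points each, then for all $\lambda\vdash d$
\[
\|D\|_\lambda\le Ce^{C\sqrt d}\,(\dim\lambda)^{-\rho+\varepsilon}.
\]
\end{Proposition}

\begin{proof}
We may assume that $m\ge2$, $\varepsilon<\rho$, and $\lambda$ has even rows. Let $\sigma$ match $i$ with $n+i$, and let $v\in V_\lambda$ be a unit vector fixed by its centralizer. Let $S_n$ act on the first $n$ points, and put $\omega(g)=\langle v,gv\rangle$ for $g\in S_n$. If $g$ has cycle type $\Delta$, the pair $(\sigma,g\sigma g^{-1})$ has diagram $D$. Thus $\|D\|_\lambda=|\omega(g)|$.

The function $\omega$ is positive definite. It is a class function, because the diagonal copy of $S_n$ fixes $v$. Hence
\[
\omega=\sum_{\nu\vdash n}w_\nu\frac{\chi_\nu}{\dim\nu},\qquad w_\nu\ge0,\qquad\sum_\nu w_\nu=1 .
\]
Put $a=2\rho-\varepsilon\in(0,1)$. Let $p(n)$ be the number of partitions of $n$, and let $\av$ be the mean over $S_n$. We apply (\ref{LS}), then Jensen's inequality, then the Cauchy--Schwarz inequality and the orthogonality of characters:
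\begin{equation}\label{jensen}
|\omega(g)|\le C\sum_\nu w_\nu(\dim\nu)^{-a}\le C\Big(\sum_\nu\frac{w_\nu}{\dim\nu}\Big)^a\le C\big(p(n)\,\av\,\omega^2\big)^{a/2}.
\end{equation}

It remains to bound $\av\,\omega^2$. By Schur orthogonality the mean of $\langle v,gv\rangle^2$ over $S_{2n}$ is $1/\dim\lambda$. Among the $(2n-1)!!\le2^nn!$ perfect matchings, exactly $2^{n-\ell(\Delta)}|C_\Delta|$ have type $\Delta$ relative to $\sigma$. Writing $\ell$ for the number of cycles of a permutation, we get
\[
\av\,[2^{-\ell}\omega^2]\le1/\dim\lambda .
\]
For $x\ge1$ we have $\av\,x^\ell=\prod_{i\le n}(1+\frac{x-1}i)\le(en)^x$. Take $x=2^{(1-\varepsilon)/\varepsilon}$. H\"older's inequality and $|\omega|\le1$ give
\[
\av\,\omega^2\le\big(\av\,[2^{-\ell}\omega^2]\big)^{1-\varepsilon}\big(\av\,x^\ell\big)^\varepsilon\le(en)^{C}(\dim\lambda)^{-1+\varepsilon}.
\]
Insert this in (\ref{jensen}), and use $p(n)\le e^{C\sqrt n}$ and $(1-\varepsilon)a/2\ge\rho-\varepsilon$.
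\end{proof}

The factor $e^{C\sqrt d}$ is harmless unless $\lambda$ has a very long first row. Those representations, and the effect of paths and short cycles, are the subject of the next section.

\section{General diagrams\label{diagrams}}

In this section $m\ge2$ and $\varepsilon<\rho$.

\subsection{Bounds up to an exponential factor}

Give a part $j$ of a profile, or a cycle with $2j$ points, the weight $\min(1,j/m)$. Give a path with $j$ points the weight $\frac12\min(1,j/m)$. Let $\gamma$ denote the total weight. In degree $k$ we have $\gamma(\Delta)\le k/m$ for a profile and $\gamma(E)\le k/(2m)$ for a diagram. Equality holds if all the $j$ are at most $m$.

\begin{Lemma}\label{expo}
For every $k\ge1$, every $\mu\vdash k$, every profile $\Delta$ and every diagram $E$ of degree $k$,
\begin{align}
|\varphi_\mu(\Delta)|&\le C^k\,k^{k-\gamma(\Delta)}\,(\dim\mu)^{-2\rho+\varepsilon},\label{expo1}\\
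h(E)\,\|E\|_\mu&\le C^k\,k^{k/2-\gamma(E)}\,(\dim\mu)^{-\rho+\varepsilon}.\label{expo2}
\end{align}
\end{Lemma}

\begin{proof}
For $0\le x\le k$ we have $e^{-k}k^x\le x!\le k^x$. Let $E$ have $c$ cycles and $p$ paths, so that $f+f'=2p$. There are at most $4^k$ sequences of orbit types of total size $k$. Hence $(c+p)!/\prod n_O!\le4^k$, and there are at most $4^k$ diagrams. It follows that
\begin{equation}\label{sizes}
z_E=C^{\pm k}k^{c+p},\qquad z_f=C^{\pm k}k^{(k+f)/2},\qquad h(E)=C^{\pm k}k^{k/2-c-p/2}.
\end{equation}

Split $E$ into $m+1$ pieces: the paths, the cycles with $2j$ points for each $j<m$, and the remaining cycles. By Lemma \ref{basic}(a) it suffices to bound each piece in terms of the dimension $N$ of the corresponding representation. The product of these dimensions is at least $(m+1)^{-k}\dim\mu$.
\begin{itemize}
\item For the paths, Lemma \ref{basic}(b) and (\ref{sizes}), applied to this piece, give the bound $C^kN^{-1/2}$.
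\item For the long cycles, Proposition \ref{transfer} gives $C^kN^{-\rho+\varepsilon}$.
\item For $c_j$ cycles with $2j$ points we use Proposition \ref{transfer} with $j$ in place of $m$. Since $N\le k^{2jc_j}$, it gives
\[
C^kN^{-\frac12(1-1/j)+\varepsilon}\le C^k\,k^{c_j(1-j/m)}N^{-\rho+\varepsilon}.
\]
\end{itemize}
As $c+p/2-\sum_{j<m}c_j(1-j/m)\ge\gamma(E)$, we obtain (\ref{expo2}).

For (\ref{expo1}) we have $|C_\Delta|=C^{\pm k}k^{k-\ell(\Delta)}$. Split $\Delta$ in the same way and use (\ref{LS}). The piece with $c_j$ parts equal to $j<m$ has $N\le k^{jc_j}$, and contributes at most $Ck^{c_j(1-j/m)}N^{-2\rho+\varepsilon}$.
\end{proof}

\subsection{Representations with a long first row}

Let $\lambda=(d-k,\mu)$ with $1\le k\le d/8$. Let $M_k$ be the space of functions on tuples $I=(I_1,\dots,I_k)$ of distinct elements of $\{1,\dots,d\}$, with the $\ell^2$ norm. The group $S_d$ acts on the entries and $S_k$ acts on the slots. By Pieri's rule the $\lambda$-isotypic component of $M_k$ is $V_\lambda\otimes V_\mu$, and every constituent of $M_k$ has first row at least $d-k$. Let $\Pi$ be the projector onto $V_\lambda\otimes V_\mu$. The following description of $\Pi$ is equivalent to a formula of Cassidy \cite{Cas}; we include a short proof.

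\begin{Lemma}\label{kernel}
There is an operator $Q$ on $M_k$, commuting with $S_d\times S_k$, with these properties. If $I$ and $J$ differ in exactly $r$ slots, then $|Q(I,J)|\le(2/d)^{k+r}$. On the $\mu$-isotypic component for $S_k$,
\[
\Pi=\frac{k!\,\dim\lambda}{\dim\mu}\,Q .
\]
Moreover, every function in $V_\lambda\otimes V_\mu$ sums to zero over any one slot when the other entries are fixed.
\end{Lemma}

\begin{proof}
For distinct points $x_1,y_1,\dots,x_k,y_k$ put $v=2^{-k/2}\bigotimes_a(\delta_{x_a}-\delta_{y_a})$. Let $Q$ be the average over all choices of the projector onto $v$. Then $|Q(I,J)|$ is $0$ or $1/(d)_{k+r}$.

The vector $v$ changes sign under each of the $k$ transpositions $(x_a\,y_a)$. No nonzero vector of $M_{k-1}$ does so, because each $(k-1)$-tuple is fixed by one of them. Every representation with first row longer than $d-k$ occurs in $M_{k-1}$, so $Q$ kills all such constituents.

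On $V_\lambda\otimes V_\mu$ the operator $Q$ is a scalar, and its trace is the squared norm of the $\mu$-isotypic part of $v$. The $k!$ images of $v$ under $S_k$ have disjoint supports, so this trace is $(\dim\mu)^2/k!$. This gives the formula for $\Pi$. The last claim holds because it holds for each $v$.
\end{proof}

Let $\sigma$ be an involution with $f\le d/8$ fixed points. Call slot $a$ of $I$ \textit{open} if $\sigma(I_a)$ is not an entry of $I$. Call $I$ \textit{closed} if it has no open slot. The next lemma shows that invariant vectors come from closed tuples.

\begin{Lemma}\label{closed}
Let $u\in V_\lambda\otimes V_\mu$ be fixed by the centralizer of $\sigma$. Then $u=\Pi w$, where $w$ is supported on closed tuples, is fixed by the centralizer, is $\mu$-isotypic for $S_k$, and satisfies $\|w\|\le e^k\|u\|$.
\end{Lemma}

\begin{proof}
Let $A_i$ be the sum of $u(I)^2$ over the tuples with exactly $i$ open slots, and put $A_{-1}=0$. Fix a slot $a$ and the other $k-1$ entries, and suppose that these form a tuple with $i-1$ open slots. Call a value of $I_a$ good if it makes $a$ open, and bad otherwise.

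There are at least $d-f-2k$ good values. They give tuples with $i$ open slots, on which $u$ is constant by invariance. There are at most $f+k\le d-f-2k$ bad values. They give tuples with $i-1$ or $i-2$ open slots. Since $u$ sums to zero over the slot, the Cauchy--Schwarz inequality gives $\sum_{\rm good}u^2\le\sum_{\rm bad}u^2$. Summing over $a$ and the other entries, we get
\[
iA_i\le k\,(A_{i-1}+A_{i-2}).
\]
By induction $A_i\le(2k)^iA_0/i!$, so $\|u\|^2\le e^{2k}A_0$.

Let $T$ be multiplication by the indicator of the closed tuples. We have shown that $\Pi T\ge e^{-2k}$ on the invariant vectors of $V_\lambda\otimes V_\mu$. Solve $\Pi Tu_1=u$ in this space and put $w=Tu_1$. Then $\|w\|^2=\langle u_1,u\rangle\le e^{2k}\|u\|^2$. The other properties hold because $T$ commutes with the centralizer and with $S_k$.
\end{proof}

A closed tuple defines an involution $\tau\in S_k$ by $\sigma(I_a)=I_{\tau(a)}$. The tuples with a given $\tau$ form one orbit of the centralizer. If $\tau$ has $i\le f$ fixed points and $j$ transpositions, this orbit has size
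\[
N_\tau=(f)_i\;2^j\,\big(\tfrac{d-f}2\big)_j\ \ge\ C^{-k}f^id^j .
\]
Define $N'_{\tau'}$ in the same way for $\sigma'$.

Suppose now that $(\sigma,\sigma')$ has an $m$-sparse diagram $D$, and that $d$ is large. Let $E$ be the diagram of a pair $(\tau,\tau')$ with $N_\tau N'_{\tau'}\ne0$. We claim that
\begin{equation}\label{weights}
\frac1{\sqrt{N_\tau N'_{\tau'}}}\prod_{\text{cycles }O\text{ of }E}(1+n_O)\prod_{\text{paths }O\text{ of }E}\Big(n_O+\frac{f_1f_2}d\Big)\le C^k\,d^{-k/2+\gamma(E)},
\end{equation}
where $n_O,f_1,f_2$ refer to $D$.

Indeed, a cycle $O$ contributes $d^{|O|/2}$ to the lower bound for $\sqrt{N_\tau N'_{\tau'}}$, and $1+n_O\le Cd^{\gamma(O)}$ by (S1). A path with $j$ points contributes $d^{(j-1)/2}\sqrt{f_1f_2}$. By (S2), (S3) and the trivial bound $n_O\le\sqrt{f_1f_2}$,
\[
\frac{n_O}{\sqrt{f_1f_2}}+\frac{\sqrt{f_1f_2}}d\le Cd^{\gamma(O)-1/2}.
\]
Multiplying over the orbits gives (\ref{weights}).

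\subsection{The sharp bound}

\begin{Theorem}\label{sharp}
Fix $m$, $K$ and $\varepsilon>0$. For large $d$, every $\lambda\vdash d$, every $m$-sparse diagram $D$ and every $m$-sparse profile $\Delta$,
\[
\|D\|_\lambda\le(\dim\lambda)^{-\frac12(1-\frac1m)+\varepsilon},\qquad|\chi_\lambda(\Delta)|\le(\dim\lambda)^{\frac1m+\varepsilon}.
\]
\end{Theorem}

The second inequality is close to known results \cite{LaS,MS,LM,TT}. We prove it because it takes only a few more lines.

\begin{proof}
The cases $m=1$ and $\dim\lambda=1$ are trivial. For diagrams we may assume $\lambda_1'\le d/2+1$, since otherwise $P_\sigma=0$. For profiles we may assume $\lambda_1'\le\lambda_1$, by conjugating $\lambda$. So (\ref{dim2}) applies. Fix $\theta$ with $\max(\frac34,1-\frac1m)<\theta<1$. It is enough to prove the bounds with $2\varepsilon$ in place of $\varepsilon$.

\emph{The case $k>d^\theta$.} Split off the paths and the cycles with fewer than $2m$ points. They contain $s$ points, where $s\log d=o(d^\theta)$. Lemma \ref{basic}(a) and Proposition \ref{transfer} give
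\[
\|D\|_\lambda\le Ce^{C\sqrt d}\,(d^{-s}\dim\lambda)^{-\rho+\varepsilon}.
\]
Since $\dim\lambda\ge2^{d^\theta/8}$, the extra factors are at most $(\dim\lambda)^\varepsilon$. The same argument with (\ref{LS}) works for $\Delta$.

\emph{The case $1\le k\le d^\theta$.} Here $\dim\lambda\ge(d^{1-\theta}/2)^k$ by (\ref{dim}), so any factor $C^k$ is at most $(\dim\lambda)^\varepsilon$ for large $d$. We may therefore ignore such factors.

The norm $\|D\|_\lambda$ is the maximum of $\langle u,u'\rangle$ over unit vectors $u,u'\in V_\lambda\otimes V_\mu$ fixed by the two centralizers. Take $w,w'$ as in Lemma \ref{closed}. Let $1_\tau$ and $1'_{\tau'}$ be the indicators of the orbits of closed tuples for $\sigma$ and $\sigma'$, and write
\[
w=\sum_\tau\psi(\tau)\frac{1_\tau}{\sqrt{N_\tau}},\qquad w'=\sum_{\tau'}\psi'(\tau')\frac{1'_{\tau'}}{\sqrt{N'_{\tau'}}}.
\]
The functions $\psi,\psi'$ are $\mu$-isotypic and have norm at most $e^k$. By Lemma \ref{kernel},
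\begin{equation}\label{uu}
\langle u,u'\rangle=\sum_{\tau,\tau'}\psi(\tau)\psi'(\tau')B(\tau,\tau'),\qquad
B(\tau,\tau')=\frac{k!\dim\lambda}{\dim\mu}\cdot\frac{\langle1_\tau,Q1'_{\tau'}\rangle}{\sqrt{N_\tau N'_{\tau'}}}.
\end{equation}
The first factor of $B$ is at most $d^k$ by (\ref{dim}). Since $Q$ commutes with $S_k$, the number $B(\tau,\tau')$ depends only on the diagram $E$ of $(\tau,\tau')$.

To estimate it we count pairs $(I,J)$, with $I$ in the orbit $\tau$ and $J$ in the orbit $\tau'$, which differ exactly on a given set $S$ of slots. The count is bounded by a product over the orbits $O$ of $E$.
\begin{itemize}
\item If $O$ does not meet $S$, then $I$ maps it isomorphically onto an orbit of $D$. There are at most $|O|\,n_O$ choices.
\item Suppose $O$ meets $S$ in $r\ge1$ slots. Split each of them in two, one copy carrying $I_a$ and its $\tau$-edge, the other carrying $J_a$ and its $\tau'$-edge. Then $O$ falls into chains, and the entries along a chain are determined by any one of them. A cycle gives $r$ chains and at most $d^r$ choices. A path gives $r+1$ chains, two of which contain its ends, and at most $f_1f_2d^{r-1}$ choices.
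\end{itemize}
Each slot of $S$ costs a factor $2/d$ in the bound for $Q$. Summing over the $2^k$ sets $S$, we find that $|B(\tau,\tau')|$ is at most $C^k$ times the left side of (\ref{weights}).

Now group the terms of (\ref{uu}) according to $E$, and apply Lemma \ref{basic}(c) and (\ref{expo2}). There are at most $4^k$ diagrams, and $\gamma(E)\le k/(2m)$. Therefore
\[
\|D\|_\lambda\le C^k\max_E\Big(\frac dk\Big)^{-k/2+\gamma(E)}(\dim\mu)^{-\rho+\varepsilon}
\le C^k\Big(\frac dk\Big)^{-\rho k}(\dim\mu)^{-\rho+\varepsilon}\le C^k(\dim\lambda)^{-\rho+\varepsilon}.
\]
The last step uses $\dim\lambda\le(ed/k)^k\dim\mu$.

For a profile, let $x\in C_\Delta$. The Jacobi--Trudi formula gives $s_\lambda=\sum_i(-1)^ih_{d-k+i}\,s_{\mu/(1^i)}$. So $\chi_\lambda(x)$ is a signed sum of terms $\chi_\nu(x|_A)$. Here $\mu/\nu$ runs over the vertical strips, and $A$ runs over the $x$-invariant sets of size $|\nu|$.

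Fix $\nu\vdash l$ with $1\le l\le k$, and a type $\Delta'\vdash l$. By sparseness, at most $C^kd^{\gamma(\Delta')}|C_{\Delta'}|/l!$ sets $A$ have $x|_A$ of type $\Delta'$. By (\ref{expo1}) their total contribution is at most
\[
C^k(d/l)^{\gamma(\Delta')}(\dim\nu)^{1/m+\varepsilon}\le C^k(d/k)^{k/m}(\dim\mu)^{1/m+\varepsilon}.
\]
There are at most $C^k$ pairs $(\nu,\Delta')$, and the term with $\nu$ empty is at most $1$. The lower bound in (\ref{dim}) completes the proof.
\end{proof}

\begin{Remark}
The exponent for diagrams cannot be improved. For $\lambda=(2^n)$ the zonal spherical function equals $(-1/2)^{n-\ell(\Delta)}$ \cite[VII.2]{Mac}, and $\dim\lambda$ is a Catalan number. For $\Delta=(m^{n/m})$ this gives $\|D\|_\lambda=(\dim\lambda)^{-\rho+o(1)}$.
\end{Remark}

\section{Hurwitz numbers in large degree\label{large}}

\begin{Theorem}\label{main}
Let $\Omega$ be a compact connected surface with nonempty boundary. Fix branch points and their orders so that $\varkappa>0$ in (\ref{kappa}). Fix $K$ and $\varepsilon>0$. Then, uniformly over sparse data $\D$ of degree $d$,
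\[
H(\D)=(d!)^{-\E}\prod_{\rm profiles}|C_\Delta|\prod_{\rm diagrams}\frac{\sqrt{z_fz_{f'}}}{z_D}\;\cdot\;\big(1+O(d^{-\varkappa+\varepsilon})\big).
\]
In particular, all sparse data of large degree are realized by coverings.
\end{Theorem}

\begin{proof}
Consider the sum $Z$ of Proposition \ref{formula}. The trivial representation contributes $1$. The sign representation contributes $0$, because there is a boundary circle. By (\ref{t}), (\ref{zeta}) and Theorem \ref{sharp}, any other $\lambda$ contributes at most $(\dim\lambda)^{-\varkappa+\varepsilon}$ in modulus. Sum these bounds using (\ref{zeta}), and rename $\varepsilon$.
\end{proof}

{\bf Example 1. Hypermaps on arbitrary closed surfaces.} Let $\Omega$ be the disc with three boundary points, and let all $f=0$. The diagrams are given by partitions $\Delta^{(1)},\Delta^{(2)},\Delta^{(3)}$ of $n=d/2$. The coverings are the hypermaps with these three degree sequences, orientable or not. Up to normalization, $H$ is a structure constant of the double coset algebra studied in \cite{GJ}. If $\Delta^{(i)}$ is $m_i$-sparse and $\sum1/m_i<1$, then
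\[
H\sim\frac1{(2n)!}\prod_{i=1}^3 2^{\,n-\ell(\Delta^{(i)})}\,|C_{\Delta^{(i)}}| .
\]

{\bf Example 2. Regular profiles.} Let all $f=0$, and let all local degrees over a point of order $m$ be equal to $m$. The degree must be even, divisible by the interior orders, and divisible by twice the boundary orders. Stirling's formula gives
\begin{equation}\label{regular}
H\sim(2\pi d)^{-\E/2}\,\Big(\frac de\Big)^{\varkappa d}\prod_{\text{all branch points}}\sqrt m .
\end{equation}

\begin{Remark}
Neither $\varkappa>0$ nor (S3) can be dropped. For the annulus without branch points and with $f=0$ on both circles, $\varkappa=0$ and $Z=p(d/2)$. Next, take the data of Example 2 on a disc with boundary points only, and add a one-point path to every diagram. The new point is fixed by all the involutions, so $H$ does not change. But $H_0$ is divided by $d+1$.
\end{Remark}

\section{Monodromy groups\label{mono}}

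Suppose that all orders are at least $2$ and that $\varkappa>0$. Let $\Gamma$ be the abstract group generated by the unknowns of Section \ref{defs}. Its relations are (\ref{eq}) and
\[
X_i^m=1,\qquad \sigma_i^2=1,\qquad(\sigma_{i-1}\sigma_i)^m=1,\qquad\sigma_q=Y\sigma_0Y^{-1},
\]
where $m$ is the order of the corresponding point. These groups are exactly the cocompact discrete groups of isometries of the hyperbolic plane \cite{Mb}. The group $\Gamma$ contains reflections if and only if $\Omega$ has a boundary. Every finite subgroup is conjugate into some $\langle X_i\rangle$, $\langle\sigma_i\rangle$ or $\langle\sigma_{i-1},\sigma_i\rangle$; we call these the local groups.

A subgroup of index $l$ is of the same kind, with $l\varkappa$ in place of $\varkappa$. Its orders divide orders of $\Gamma$. Its numbers of branch points and boundary circles, and its $|\E|$, are at most $Cl$.

Call data \textit{thin} if they describe actions of the local groups in which every subgroup of order $t\ge2$ fixes at most $Kd^{1/t}$ points. In particular, every local degree divides the order $m$ of its point. A path with $j<m$ points is called \textit{short}. Its points have stabilizers of order $2m/j\ge4$. Thin data satisfy the conditions of sparseness, with a larger constant, except possibly (S3). Condition (S3) also holds if every diagram that contains a short path has $f,f'\ge\sqrt d/K$. Thin data with this property are called \textit{admissible}.

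\begin{Lemma}\label{crude}
{\rm(a)} For every subgroup $\Gamma'$ of index $l$ in $\Gamma$ and every $k\ge1$,
\[
|\Hom(\Gamma',S_k)|/k!\le C^{kl}\,k^{\varkappa kl}.
\]
{\rm(b)} For thin data of large degree, with or without boundary,
\[
H_0=(d!)^\varkappa\,e^{O(\sqrt d\log d)},\qquad Z\le e^{Cd^{1/4}\log d}.
\]
\end{Lemma}

\begin{proof}
(a) There are at most $C^{kl}$ possible data for $\Gamma'$. In each of them $\gamma=k/m$ for the profiles and $\gamma=k/(2m)$ for the diagrams. By Proposition \ref{formula}, (\ref{t}) and Lemma \ref{expo}, a partition $\mu\vdash k$ contributes to $H$ at most
\[
C^{kl}\,(k^k/\dim\mu)^{\varkappa l}\,(\dim\mu)^{C'\varepsilon l},
\]
where $C'$ depends only on $\Gamma$. Choose $\varepsilon\le\varkappa/C'$.

(b) All but $O(\sqrt d)$ points lie in free orbits of any given local group. So the first formula follows from Stirling's formula. The short paths of a diagram contain $s=O(d^{1/4})$ points, and the rest of the diagram is sparse. Lemma \ref{basic}(a) and Theorem \ref{sharp} give $\|D\|_\lambda\le d^s(\dim\lambda)^{-\rho+\varepsilon}$. Now sum over $\lambda$ as in the proof of Theorem \ref{main}.
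\end{proof}

The proof of the next theorem follows the plan used by Liebeck and Shalev \cite{LiS} for closed bases.

\begin{Theorem}\label{monodromy}
Let $\Gamma$ contain reflections. Among the homomorphisms $\Gamma\to S_d$ with given admissible data $\D$, the proportion whose image contains $A_d$ tends to $1$ as $d\to\infty$, uniformly in $\D$.
\end{Theorem}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{crude}(b), $H(\D)\sim H_0(\D)=(d!)^\varkappa e^{o(d)}$. All numbers of homomorphisms below are divided by $d!$.

\emph{Intransitive actions.} Those with an invariant set of size $r\le d/2$ number at most $\sum H(\D_1)H(\D_2)$. The sum runs over the decompositions $\D=\D_1\sqcup\D_2$ with $\D_1$ of degree $r$.

Let $r\le\delta d$, where $\delta\le1/8$ will be chosen below. We compare $H_0(\D_2)$ with $H_0(\D)$ factor by factor. For a diagram, let $(\tau,\tau')$ represent $D_1$. Then (\ref{weights}) gives
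\[
\frac{h(D_2)}{h(D)}=\frac{z_D/z_{D_2}}{\sqrt{N_\tau N'_{\tau'}}}\le\frac{\prod_{O\subset D_1}|O|\,n_O}{\sqrt{N_\tau N'_{\tau'}}}\le C^rd^{-\rho r}.
\]
For a profile, sparseness gives $|C_{\Delta_2}|/|C_\Delta|\le C^rd^{-2\rho r}$. Hence $H_0(\D_2)\le C^rd^{-\varkappa r}H_0(\D)$.

If $r\le\sqrt d/(2K)$, then $\D_2$ is admissible with the constant $2K$, and $Z(\D_2)\le2$ by Theorem \ref{main}. For larger $r$ the data $\D_2$ are still thin, and $Z(\D_2)\le2^r$ by Lemma \ref{crude}(b). By Lemma \ref{cr}(a) with $l=1$, that is, with $\Gamma'=\Gamma$, we have $\sum H(\D_1)\le C^rr^{\varkappa r}$. So these actions form a proportion at most
\[
\sum_{1\le r\le\delta d}\big(C(r/d)^\varkappa\big)^r .
\]
This tends to $0$ once $C\delta^\varkappa\le1/2$.

Let $\delta d<r\le d/2$. Both parts are then thin, with the constant $K/\delta$, and the number of decompositions is polynomial in $d$. By Lemma \ref{crude}(b) the proportion is at most $\binom dr^{-\varkappa}e^{o(d)}$, which is exponentially small.

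\emph{Imprimitive actions.} A transitive action with $l$ blocks of size $k$ is induced from an action of a subgroup $\Gamma'$ of index $l$ on $k$ points. Here $d=kl$ and $2\le l\le d/2$. So these actions number at most $\sum_{\Gamma'}|\Hom(\Gamma',S_k)|/k!$. By Lemma \ref{crude}(a) there are at most $C^ll^{\varkappa l}$ subgroups $\Gamma'$, and the sum is at most $C^dl^{\varkappa l}k^{\varkappa d}$. Its ratio to $H(\D)$ is at most $(Cl^{-\varkappa/2})^d$. This is below $2^{-d}$ when $l$ exceeds a constant $l_0$.

For $l\le l_0$ there are finitely many $\Gamma'$. The action of $\Gamma'$ on a block is thin, with the constant $Kl_0$. By Lemma \ref{crude}(b) such actions number at most
\[
(k!)^{l\varkappa}e^{o(d)}=(d!)^\varkappa\,l^{-\varkappa d}e^{o(d)}.
\]
Thus the imprimitive actions form an exponentially small proportion.

\emph{Primitive actions.} A primitive group not containing $A_d$ has order at most $4^d$ \cite{PrS}. There are at most $d^{C\log d}$ conjugacy classes of primitive subgroups of $S_d$ \cite{PyS}. So the homomorphisms with such an image number at most $C^d$, which is negligible.
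\end{proof}

\begin{Corollary}\label{count}
Let $\Gamma$ contain reflections. For the degrees $d$ of Example 2, the number of torsion-free subgroups of index $d$ in $\Gamma$ is asymptotic to $d$ times the right side of (\ref{regular}). The number of non-orientable triangulations of Euler characteristic $-t$ with all vertices of degree $7$ is asymptotic to (\ref{seven}). Loops and multiple edges are allowed.
\end{Corollary}

\begin{proof}
The torsion-free subgroups are the point stabilizers of the transitive actions with the data of Example 2. Almost all actions with these data are transitive, by Theorem \ref{monodromy}.

For triangulations take the disc with boundary points of orders $2,3,7$. Then $\varkappa=1/84$, the number of flags is $d=84t$, and (\ref{regular}) becomes (\ref{seven}). A connected triangulation that is orientable, or has a nontrivial automorphism, gives an imprimitive action. These have exponentially small total weight, and each has at most $d$ automorphisms. So they are negligible in the unweighted count as well.
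\end{proof}

\begin{Corollary}\label{Higman}
Let $\Gamma$ be a cocompact discrete group of isometries of the hyperbolic plane that contains a reflection. For every sufficiently large $d$ there is a surjection $\Gamma\to A_d$ with torsion-free kernel. The number of subgroups of index $d$ in $\Gamma$ is $(d!)^\varkappa e^{O(d)}$.
\end{Corollary}

\begin{proof}
Let $M$ be four times the product of the orders. Let $r$ be the residue of $d$ modulo $M$, and let $p$ be a multiple of $M$ with $|p-\sqrt d|\le M$. Choose the data as follows.
\begin{itemize}
\item At an interior point of order $m$, take $r$ parts equal to $1$ and all other parts equal to $m$.
\item On every arc and unmarked circle, take $f=r+p$.
\item At a boundary point of order $m$, take $r$ one-point paths and $p$ paths with $m$ points, half of each type if $m$ is even. Put the remaining points in cycles with $2m$ points.
\end{itemize}
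These data are consistent and admissible. All the $X_i$ and $\sigma_i$ are even permutations. Every local group has a free orbit, so the kernel is torsion-free. The claim on subgroups now follows from Theorem \ref{monodromy} and Lemma \ref{crude}.

It remains to make the other generators even. Let $\mathcal Y$ consist of the $Y_a$ and the unknowns in $W$. For $J\subset\mathcal Y$, weight each solution by $\prod_{y\in J}\sgn y$, and let $H_0Z_J$ be the weighted Hurwitz number. The proof of Proposition \ref{formula} applies to $Z_J$ with two changes.
\begin{itemize}
\item If $Y_a\in J$, the factor $t_\lambda$ of that circle becomes $t_{\lambda'}$.
\item If $J$ contains an unknown of $W$, Schur orthogonality shows that the scalar for $W$ vanishes unless $\lambda=\lambda'$. Its modulus is still at most $(\dim\lambda)^{\E+\textsc{b}-2}$.
\end{itemize}
So the terms with $\dim\lambda>1$ tend to $0$ in total, as in Theorem \ref{main}. The one-dimensional representations contribute $1$ if $J$ is empty or $J=\{Y_1,\dots,Y_{\textsc{b}}\}$, and $0$ otherwise. Averaging over $J$, the proportion of solutions inside $A_d$ tends to $2^{1-|\mathcal Y|}>0$. By Theorem \ref{monodromy} almost all of them generate $A_d$.
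\end{proof}

{\bf Example 3. Regular maps.} Let $1/p+1/q<1/2$, and let $\Gamma$ be generated by the reflections in the sides of a triangle with angles $\pi/2,\pi/p,\pi/q$. Since $A_d$ has no subgroup of index $2$, the kernel in Corollary \ref{Higman} contains elements that reverse orientation. So for all large $d$ there is a non-orientable regular map of type $\{p,q\}$ with automorphism group $A_d$.

\end{document}
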